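\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\Hol}{\operatorname{Hol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\title[Toroidal homology spheres and a product perturbation]{$SU(2)$-representations of toroidal homology spheres from a product perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lidman, Pinz\'on-Caicedo and Zentner that the fundamental group of a toroidal integer homology three-sphere has an irreducible $SU(2)$-representation. We place the two sides of the torus in an auxiliary closed manifold and perturb its Chern--Simons function by a product of two class functions, one from each side. The critical point equations then reproduce the gluing map. From Floer theory we use only invariance under holonomy perturbations and the non-vanishing theorem of Kronheimer and Mrowka.
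\end{abstract}

\maketitle

\section{Introduction}

By Perelman's work, a closed three-manifold other than $S^3$ has non-trivial fundamental group. Gauge theory suggests that the group $SU(2)$ is already large enough to witness this.

\begin{conjecture}[{\cite[Problem 3.105(A)]{Kirby}}]\label{conj}
The fundamental group of every integer homology three-sphere other than $S^3$ has an irreducible representation in $SU(2)$.
\end{conjecture}

Known cases include Seifert fibered homology spheres \cite{FS}, surgeries on non-trivial knots in $S^3$ \cite{KMDehn}, and splices of two such knots \cite{Zentner}. Lidman, Pinz\'on-Caicedo and Zentner extended the last case to all homology spheres that are \emph{toroidal}, meaning that they contain an embedded incompressible torus. This note gives a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{LPZ}}]\label{thm:main}
If $Y$ is a toroidal integer homology three-sphere, then there is an irreducible representation $\pi_1(Y)\to SU(2)$.
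\end{theorem}

We know of two earlier proofs. Both write $Y$ as a splice of knot exteriors $M_1$ and $M_2$, and both rest on the non-vanishing results of Kronheimer and Mrowka \cite{KMsutures}. The proof in \cite{LPZ} first shows that certain $0$-surgeries have non-zero instanton homology, using Floer's exact triangle and Gordon's work on cables. It then applies Zentner's approximation of area-preserving isotopies by shears \cite{Zentner}, together with Alexander duality, to find two curves of representations that must cross in the pillowcase. The proof of Baldwin and Sivek \cite{BS} works in framed instanton homology. It combines several exact triangles with the K\"unneth formula, excision and an adjunction inequality, and divides into cases according to the invariants $\nu^\sharp$ of the two knots. It also gives a lower bound on the rank of $I^\#(Y)$, which we do not recover.

Apart from the non-vanishing theorem, we need none of these tools. We treat $M_1$ and $M_2$ simultaneously, by means of the following statement. Throughout, $SU(2)$ is the group of unit quaternions.

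\begin{theorem}\label{thm:coupled}
For $j=1,2$, let $M_j$ be a compact, connected, orientable, irreducible three-manifold whose boundary is an incompressible torus, and let $\mu_j,\lambda_j$ be a basis of $\pi_1(\partial M_j)$. Let $f\colon\R\to\R$ be smooth, even, $2\pi$-periodic, and constant near $0$ and near $\pi$. Then there are representations $\rho_j\colon\pi_1(M_j)\to SU(2)$ and angles $\alpha_j\in[0,\pi]$ such that
\[
\rho_j(\mu_j)=e^{\bi\alpha_j},\qquad \rho_j(\lambda_j)=\pm e^{\bi\beta_j},
\]
where the two signs are independent and
\begin{equation}\label{eq:coupled}
\beta_1=\frac{\pi}{2}+f'(\alpha_1)f(\alpha_2),\qquad
\beta_2=\frac{\pi}{2}+f(\alpha_1)f'(\alpha_2).
\end{equation}
\end{theorem}

To see why this helps, let $f$ be a smoothed triangle wave, equal to $t-\pi/2$ on most of $[0,\pi]$. Away from the rounded corners, \eqref{eq:coupled} reads
\[
\beta_1=\alpha_2,\qquad \beta_2=\alpha_1 .
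\]
Up to signs that are easily removed, this says that $\rho_1$ and $\rho_2$ agree on the splicing torus. Moreover, $|f|<\pi/2$ and $|f'|\le 1$, so $\beta_j$ lies strictly between $0$ and $\pi$ for every solution. This excludes the abelian representations.

Several of the ingredients are borrowed. The splice decomposition and the idea of matching boundary holonomies come from \cite{Zentner,LPZ}. The auxiliary manifold is a closure of the kind used to define instanton knot homology \cite{FloerSurgery,KMsutures}. The computation of a perturbed flat connection on a solid torus is Floer's \cite{FloerSurgery,BD}, and it was used to find representations in \cite{KMDehn}. Perturbations depending on several loops go back to Floer \cite{Floer} and Taubes \cite{Taubes}. What is new, to our knowledge, is the use of the product $f(\alpha_1)f(\alpha_2)$ as a generating function for the gluing map.

\subsection*{Outline}
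Section~\ref{sec:floer} states the two facts we quote from Floer theory and constructs the auxiliary manifold. Section~\ref{sec:matching} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:coupled} by an elementary argument. Section~\ref{sec:perturbations} defines the perturbation and proves Theorem~\ref{thm:coupled}.

\section{Instanton Floer homology of a closure}\label{sec:floer}

Let $N$ be a closed, connected, oriented three-manifold, and let $w\to N$ be a Hermitian line bundle. The pair $(N,w)$ is \emph{admissible} if $c_1(w)$ is odd on some closed, connected, oriented surface in $N$. In this case the instanton Floer homology $I^w_*(N)$ is defined, and we take it with complex coefficients. It is the Morse homology of the Chern--Simons function $\CS$ on the space of connections with fixed determinant in a $U(2)$-bundle $E$ with $\det E=w$. The standard perturbations of $\CS$ are the \emph{cylinder functions}, whose definition is recalled in Section~\ref{sec:cylinder}.

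\begin{proposition}\label{prop:formal}
Let $(N,w)$ be admissible.
\begin{enumerate}
\item If $N$ is irreducible, then $I^w_*(N)\neq0$.
\item If $\CS+\Phi$ has no critical point for some cylinder function $\Phi$, then $I^w_*(N)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is \cite[Theorem 7.21]{KMsutures}.

Part (2) is the independence of Floer homology from the perturbation; see \cite[Chapter 5]{Donaldson}, \cite[Section 3]{KMknot} and \cite[Section 3]{KMunknot}. The group $I^w_*(N)$ can be computed from any holonomy perturbation whose critical points are irreducible and non-degenerate and whose trajectory spaces are regular. When there are no critical points, these conditions are vacuous and the complex is zero. The perturbation need not be small: the estimates for cylinder functions \cite[Proposition 3.7]{KMknot} hold at any size, and smallness is imposed in these references only to exclude reducible critical points. Large perturbations are used in the same way in \cite{BD,LPZ}.
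\end{proof}

\subsection{Non-vanishing for the closure}\label{sec:closure}
Let $M_j,\mu_j,\lambda_j$ be as in Theorem~\ref{thm:coupled}. Let $S$ be a compact oriented surface of genus one with two boundary circles $\partial_1S$ and $\partial_2S$, each with the boundary orientation. Form
\[
N=M_1\cup(S\times S^1)\cup M_2
\]
by gluing $\partial M_j$ to $\partial_jS\times S^1$ so that $\mu_j$ goes to $\partial_jS\times\{\mathrm{pt}\}$ and $\lambda_j$ goes to the fiber $\{\mathrm{pt}\}\times S^1$. Give $N$ the orientation that extends the product orientation of $S\times S^1$.

Choose simple closed curves $a,b$ in the interior of $S$ that meet transversely in one point. Let $w$ be the line bundle dual to $a\times\{\mathrm{pt}\}$, and let $R$ be the torus $b\times S^1$.

\begin{lemma}\label{lem:closure}
The pair $(N,w)$ is admissible, and $I^w_*(N)\ne0$.
\end{lemma}

\begin{proof}
We have $\langle c_1(w),[R]\rangle=\pm1$. The manifold $N$ is irreducible, since it is a union of irreducible manifolds along incompressible tori. Now apply Proposition~\ref{prop:formal}(1).
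\end{proof}

\section{Matching representations along the torus}\label{sec:matching}

\subsection{Representations near the center}
Call a representation in $SU(2)$ \emph{central} if its image lies in $\{\pm1\}$. The next lemma is well known for knot exteriors; compare \cite[Section 3]{KMDehn} and \cite[Section 3.1]{LPZ}. We prove it with the classical estimate for commutators of unitary matrices.

\begin{lemma}\label{lem:central}
Let $G$ be a finitely generated group with cyclic abelianization. Then no central representation of $G$ is a limit of non-abelian representations $G\to SU(2)$.
\end{lemma}

\begin{proof}
After multiplying by the central representation in question, we may assume that it is trivial. Choose generators $g_0,\dots,g_r$ of $G$ with $g_1,\dots,g_r\in[G,G]$. For some $C\geq 1$, each of $g_1,\dots,g_r$ is a product of at most $C$ conjugates of elements $[g_k,g_l]^{\pm1}$ with $0\le k<l\le r$.

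For $u\in SU(2)$, put $\|u\|=|u-1|$. This quantity is subadditive, is invariant under conjugation and inversion, and satisfies
\[
\|[u,v]\|=|(u-1)(v-1)-(v-1)(u-1)|\le 2\|u\|\,\|v\|.
\]
Given a representation $\rho$, let $\varepsilon=\max_{k\ge1}\|\rho(g_k)\|$ and $\eta=\max_{k\ge0}\|\rho(g_k)\|$. Then $\varepsilon\le 2C\eta\varepsilon$. If $\rho$ is so close to the trivial representation that $2C\eta<1$, then $\varepsilon=0$ and $\rho$ has cyclic image.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:coupled}]
Since $\pi_1(Y)$ is perfect, it suffices to find a non-trivial representation.

An incompressible torus $T\subset Y$ separates, so $Y=M_1\cup_TM_2$. We may assume that both $M_j$ are irreducible. Indeed, discarding their closed prime summands replaces $Y$ by a homology sphere in which $T$ is still incompressible, and replaces $\pi_1(Y)$ by a quotient.

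The Mayer--Vietoris sequence gives $H_1(T)\cong H_1(M_1)\oplus H_1(M_2)$. Both summands have positive rank, so both are infinite cyclic. Hence $\pi_1(T)$ has a basis $\mu_1,\mu_2$ such that $\mu_j$ generates $H_1(M_j)$ and is null-homologous on the other side. Put
\[
\lambda_1=\mu_2,\qquad\lambda_2=\mu_1 .
\]
By van Kampen's theorem, a representation of $\pi_1(Y)$ is a pair of representations of $\pi_1(M_1)$ and $\pi_1(M_2)$ that agree on these two elements. To \emph{twist} a representation of $\pi_1(M_j)$ will mean to multiply it by the non-trivial homomorphism $\pi_1(M_j)\to\{\pm1\}$. This changes the sign of its value on $\mu_j$ and preserves its value on $\lambda_j$.

For $n\ge1$, choose a smooth function $\chi_n\colon[0,\pi]\to[0,1]$ that vanishes near the endpoints and equals $1$ on $[1/n,\pi-1/n]$. Define
\[
f_n(t)=\int_{\pi/2}^t\chi_n\qquad\text{for }t\in[0,\pi],
\]
and extend $f_n$ to an even $2\pi$-periodic function. Then $|f_n|<\pi/2$ and $|f_n'|\le1$ everywhere, and $f_n(t)=t-\pi/2$ on $[1/n,\pi-1/n]$.

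Let $\rho_j^n,\alpha_j^n,\beta_j^n$ be given by Theorem~\ref{thm:coupled} for $f=f_n$. By \eqref{eq:coupled} we have $0<\beta_j^n<\pi$, so $\rho_j^n(\lambda_j)\neq1$. Since $\lambda_j$ is null-homologous in $M_j$, the representation $\rho_j^n$ is non-abelian. By compactness, we may pass to a subsequence along which $\rho_j^n\to\rho_j$ and $\alpha_j^n\to\alpha_j$ for $j=1,2$. By Lemma~\ref{lem:central}, neither $\rho_j$ is central.

Suppose first that $\alpha_1$ and $\alpha_2$ both lie in $(0,\pi)$. For large $n$, both $\alpha_j^n$ lie in $[1/n,\pi-1/n]$, and \eqref{eq:coupled} gives $\beta_1^n=\alpha_2^n$ and $\beta_2^n=\alpha_1^n$. Thus
\[
\rho_1^n(\lambda_1)=\pm\rho_2^n(\mu_2),\qquad
\rho_2^n(\lambda_2)=\pm\rho_1^n(\mu_1).
\]
Twist $\rho_2^n$ if the first sign is negative, and twist $\rho_1^n$ if the second is. The resulting representations agree on $\pi_1(T)$ and give a non-abelian representation of $\pi_1(Y)$.

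Otherwise we may assume by symmetry that $\alpha_1\in\{0,\pi\}$. After a twist if necessary, $\rho_1(\mu_1)=1$. Consider the representation of $\pi_1(M_2)$ that factors through $H_1(M_2)$ and sends $\mu_2$ to $\rho_1(\lambda_1)$. It sends $\lambda_2$ to $1$, so it agrees with $\rho_1$ on $\pi_1(T)$. The resulting representation of $\pi_1(Y)$ is non-trivial, because $\rho_1$ is not central.
\end{proof}

\section{Holonomy perturbations}\label{sec:perturbations}

It remains to prove Theorem~\ref{thm:coupled}. We keep the notation of Section~\ref{sec:closure}.

\subsection{The Chern--Simons function and cylinder functions}\label{sec:cylinder}
Let $N^\circ$ be the complement in $N$ of a thin tubular neighborhood of $a\times\{\mathrm{pt}\}$. Trivialize $w$ over $N^\circ$, and fix a connection on $w$ that is the product connection there. We consider the connections $A$ on $E$ that induce this connection on $\det E$. Over $N^\circ$ they are $SU(2)$-connections.

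Write $F_A$ for the trace-free part of the curvature, and give $\su(2)$ the invariant inner product with $|\bi|=1$. We normalize the Chern--Simons function so that
\[
d\CS_A(\dot A)=\int_N\langle F_A\wedge\dot A\rangle .
\]
The normalization does not affect Proposition~\ref{prop:formal}, since a real multiple of a cylinder function is again one.

Let $D$ be an oriented disk, and let $\nu$ be a non-negative $2$-form of integral $1$ supported in its interior. Write $(s,z)$ for points of $S^1\times D$, where $S^1=\R/\Z$. Suppose that $q_0,\dots,q_r\colon S^1\times D\to N^\circ$ are immersions that coincide near $\{0\}\times D$, and that $\psi\colon SU(2)^{r+1}\to\R$ is smooth and invariant under simultaneous conjugation. The associated \emph{cylinder function} \cite[Section 3.2]{KMknot}, \cite[Section 3.4]{KMunknot} is
\[
A\longmapsto\int_D\psi\bigl(\Hol_{q_0(\cdot,z)}A,\dots,\Hol_{q_r(\cdot,z)}A\bigr)\,\nu(z).
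\]

\subsection{The product perturbation}
Choose disjoint collars $\partial_jS\times[0,1]$ in $S$, away from $a$ and $b$, with $\partial_jS\times\{0\}$ on the boundary. We take the neighborhood of $a\times\{\mathrm{pt}\}$ thin enough that the products of these collars with $S^1$ lie in $N^\circ$. Embed $D$ in the interior of the annulus $[0,1]\times S^1$, preserving orientation, and set
\[
U_j=\partial_jS\times D\ \subset\ \partial_jS\times[0,1]\times S^1 .
\]
These are disjoint solid tori, and the core of $U_j$ is parallel to $\mu_j$. Their product parametrizations $\iota_j\colon S^1\times D\to U_j$ both preserve orientation.

The function $f$ of Theorem~\ref{thm:coupled} determines a smooth class function $\hat f$ on $SU(2)$ by $\hat f(e^{\bi t})=f(t)$. Its gradient $\nabla\hat f\colon SU(2)\to\su(2)$ is equivariant under conjugation and satisfies $\nabla\hat f(e^{\bi t})=f'(t)\,\bi$.

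Given a connection $A$, let $H_j(s,z)$ be its holonomy around the loop $\iota_j(\cdot,z)$, based at $\iota_j(s,z)$. Then $\phi_j(z)=\hat f(H_j(s,z))$ does not depend on $s$. Our perturbation is
\[
\Phi(A)=\int_D\phi_1(z)\,\phi_2(z)\,\nu(z).
\]

\begin{lemma}\label{lem:cylinder}
The function $\Phi$ is a cylinder function.
\end{lemma}

\begin{proof}
Since $N^\circ$ is connected and both $\iota_j$ preserve orientation, we can join short segments of $U_1$ and $U_2$ by two tubes. This gives an embedding $q_0\colon S^1\times D\to N^\circ$ with $q_0(j/3+s,z)=\iota_j(s,z)$ for $j=1,2$ and small $|s|$.

Let $q_j$ be the immersion that follows $q_0$ until time $j/3$, runs once around $\iota_j$, and then continues along $q_0$. Reparametrize it in $s$ so that it has period $1$ and agrees with $q_0$ near $s=0$. If $g_j$ denotes the holonomy along $q_j(\cdot,z)$, then $g_0^{-1}g_j$ is conjugate to $H_j(0,z)$ for $j=1,2$. So $\Phi$ is the cylinder function associated with $q_0,q_1,q_2$ and
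\[
\psi(g_0,g_1,g_2)=\hat f(g_0^{-1}g_1)\,\hat f(g_0^{-1}g_2).\qedhere
\]
\end{proof}

\subsection{Critical points}
The following is Floer's computation (see \cite{BD} or \cite[Section 2]{KMDehn}), with one extra factor coming from the product rule. Let $m_j=\iota_j(\{0\}\times\partial D)$ be the meridian of $U_j$, and let $k$ denote the index other than $j$.

\begin{lemma}\label{lem:critical}
Let $A$ be a critical point of $\CS+\Phi$. Then $F_A=0$ outside $U_1\cup U_2$, and each $\phi_j$ is a constant $c_j$. At any base point on $m_j$,
\[
\Hol_{m_j}A=\exp\bigl(-c_k\nabla\hat f(H_j)\bigr).
\]
\end{lemma}

\begin{proof}
The derivative of $\phi_j(z)$ in the direction $\dot A$ is
\[
-\int_{S^1}\bigl\langle\nabla\hat f(H_j(s,z)),\dot A(\partial_s)\bigr\rangle\,ds .
\]
By the product rule, $A$ is therefore critical exactly when $F_A$ vanishes outside $U_1\cup U_2$ and
\[
F_A=\phi_k\,\nabla\hat f(H_j)\,\nu\qquad\text{on }U_j .
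\]

In particular, $F_A(\partial_s,\cdot)=0$ on $U_j$. Pull $A$ back to $\R\times D$ and choose a gauge in which $A(\partial_s)=0$. The connection form is then independent of $s$, and the monodromy $H_j$ preserves it. Thus $H_j$ is parallel on $U_j$, and $\phi_j=\hat f(H_j)$ is a constant $c_j$. This holds for both values of $j$.

Now $F_A=\xi_j\nu$ on $U_j$, where $\xi_j=c_k\nabla\hat f(H_j)$ is parallel. Either $\xi_j=0$ and $A$ is flat on $U_j$, or $A$ preserves the two eigenline bundles of $\xi_j$. In both cases, Stokes' theorem and $\int_D\nu=1$ show that the holonomy around $m_j$ is $\exp(-\xi_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupled}]
By Lemma~\ref{lem:closure}, Lemma~\ref{lem:cylinder} and Proposition~\ref{prop:formal}(2), the function $\CS+\Phi$ has a critical point $A$. By Lemma~\ref{lem:critical}, the associated $SO(3)$-connection is flat outside $U_1\cup U_2$.

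Its restriction to the torus $R=b\times S^1$ has $w_2\neq0$. So any lifts to $SU(2)$ of its holonomies around $b$ and around the fiber anticommute. A lift of the fiber holonomy is thus conjugate to its negative, and hence has trace zero. The same then holds for every loop that is freely homotopic to this fiber in $N\setminus(U_1\cup U_2)$.

Let $P$ be the pair of pants obtained from $[0,1]\times S^1$ by removing the interior of $D$. On $M_j\cup(\partial_jS\times P)$ the connection $A$ is a flat $SU(2)$-connection. Let $\rho_j$ be its holonomy representation. In $\pi_1(\partial_jS\times P)$ the element $\mu_j$ is central, and
\[
\lambda_j=h_j\,m_j^{-1},
\]
where $h_j$ is the fiber $\{1\}\times S^1\subset\partial P$, suitably based. By the previous paragraph, $\rho_j(h_j)$ has trace zero. It also commutes with $\rho_j(\mu_j)$, so after conjugating we may assume that
\[
\rho_j(\mu_j)=e^{\bi\alpha_j}\ \text{ with }\alpha_j\in[0,\pi],
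\qquad\rho_j(h_j)=\pm e^{\bi\pi/2}.
\]

With the base point on $m_j$, we have $H_j=\rho_j(\mu_j)$. Hence $c_j=f(\alpha_j)$ for $j=1,2$, and Lemma~\ref{lem:critical} gives $\rho_j(m_j)=\exp\bigl(-\bi f(\alpha_k)f'(\alpha_j)\bigr)$. Therefore
\[
\rho_j(\lambda_j)=\pm\exp\Bigl(\bi\Bigl(\frac{\pi}{2}+f'(\alpha_j)f(\alpha_k)\Bigr)\Bigr).
\]
The restrictions of $\rho_1$ and $\rho_2$ to $\pi_1(M_1)$ and $\pi_1(M_2)$ are the required representations.
\end{proof}

\end{document}
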